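\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\te{\tilde e}
\def\eps{\varepsilon}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\fin{\hfill$\Box$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{\textbf{Pulsating travelling fronts within large diffusion and drift:\\ the optimal range of the homogenization regime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We study the minimal speed of pulsating travelling fronts for $u_t=M\nabla\cdot(A\nabla u)+M^\gamma q\cdot\nabla u+f(z,u)$ in a periodic domain of $\R^N$, as $M\to+\infty$. El Smaily found its asymptotics for KPP nonlinearities and $0\le\gamma\le1/2$, under structural conditions on $A$ and on the domain. We treat all KPP, ZFK and combustion nonlinearities, without these conditions. The speed is equivalent to the planar speed of the averaged reaction times the square root of the effective diffusivity. This holds for every real $\gamma$ if $N\le3$, and for $\gamma\le(3N-5)/(2N-6)$ if $N\ge4$. The range is optimal: for each larger $\gamma$ there is a flow for which, along a sequence $M\to+\infty$, the ratio of the true speed to the predicted one tends to infinity for KPP reactions and to zero for combustion reactions. The results are applied to small reaction factors and to homogenization with a large drift.

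\section{Introduction}

Let $f$ be a nonnegative reaction term vanishing at $0$ and $1$. The planar fronts of the homogeneous equation $u_t=D\Delta u+f(u)$ have a least speed of the form $c_0(f)\sqrt D$. For a Kolmogorov--Petrovsky--Piskunov (KPP) nonlinearity, $c_0(f)=2\sqrt{f'(0)}$. In a periodic medium, planar fronts are replaced by pulsating travelling fronts. One expects the same formula to hold asymptotically, with effective coefficients, when the front is much wider than the periodicity cell.

El Smaily \cite{E} studied this regime for the problem
\begin{equation}\label{eqM}
\left\{\begin{array}{ll}
u_t=M\,\nabla\cdot(A(z)\nabla u)+M^\gamma q(z)\cdot\nabla u+f(z,u),& t\in\R,\ z\in\Omega,\\[2pt]
\nu\cdot A\nabla u=0,& t\in\R,\ z\in\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a periodic domain and $q$ is an incompressible flow. Write $\av{\cdot}$ for the average over a cell and $\te$ for the direction of propagation. Theorem 4.1 of \cite{E} states that the minimal speed, divided by $\sqrt M$, converges to
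\begin{equation}\label{old}
2\sqrt{\av{\te\cdot A\te}}\,\sqrt{\av{f'_u(\cdot,0)}}\qquad\hbox{as }M\to+\infty.
\end{equation}
It has three restrictions: $f$ is of the KPP type; $\nabla\cdot(A\te)=0$ in $\Omega$ and $\nu\cdot A\te=0$ on $\partial\Omega$; and $0\le\gamma\le1/2$. The cases of ZFK (Zeldovich--Frank-Kamenetskii) and combustion nonlinearities are left open in \cite[Section 9]{E}.

We remove the first two restrictions and find the exact range of $\gamma$. The main difficulty is the case $\gamma>1$. The P\'eclet number $M^{\gamma-1}$ of the cell is then unbounded, and the usual estimates on the correctors degenerate.

Section \ref{frame} describes the framework and the earlier results. The new results are announced in Sections \ref{large} and \ref{small} and proved in Section \ref{proofs}. Section \ref{hom} applies them to homogenization.

\section{The periodic framework}\label{frame}

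\subsection{Pulsating travelling fronts and effective diffusivity}

Our assumptions are those of \cite{BH,E}. Let $1\le d\le N$ and $L_1,\dots,L_d>0$, and write $z=(x,y)\in\R^d\times\R^{N-d}$. \emph{Periodic} means $L_i$-periodic in $x_i$ for $1\le i\le d$. The domain $\Omega\subseteq\R^N$ is a nonempty connected open set of class $C^3$, periodic and bounded in $y$. Its outward unit normal is $\nu$, its periodicity cell is $C=\{z\in\Omega:0<x_i<L_i,\ 1\le i\le d\}$, and $\av w=|C|^{-1}\int_Cw$.

The matrix field $A\in C^{2,\delta}(\overline\Omega)$ is periodic, symmetric and uniformly positive definite. We put $|\xi|_A^2=\xi\cdot A\xi$. A flow $q$ is called \emph{admissible} if it is periodic, of class $C^{1,\delta}(\overline\Omega)$ for some $\delta>0$, and
\[
\nabla\cdot q=0\hbox{ in }\Omega,\qquad q\cdot\nu=0\hbox{ on }\partial\Omega,\qquad \av{q_i}=0\hbox{ for }1\le i\le d.
\]

The nonlinearity $f:\overline\Omega\times\R\to[0,\infty)$ is Lipschitz continuous and periodic. It vanishes for $u\notin(0,1)$ and is nonincreasing in $u$ on a fixed neighbourhood of $1$. We set $\bar f(u)=\av{f(\cdot,u)}$ and assume that $f$ is of one of the following types.
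\begin{itemize}
\item \emph{Combustion}: for some $\theta\in(0,1)$, $f=0$ when $u\le\theta$, and $\bar f>0$ on $(\theta,1)$.
\item \emph{ZFK}: $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ and $\bar f>0$ on $(0,1)$. If moreover $0<f(z,u)\le\zeta(z)u$ for $0<u<1$, where $\zeta=f'_u(\cdot,0)$, then $f$ is of the \emph{KPP} type.
\end{itemize}
Throughout, $e$ is a unit vector of $\R^d$ and $\te=(e,0)\in\R^N$.

\begin{defin}
A pulsating travelling front with speed $c>0$ is a classical solution $0\le u\le1$ of $u_t=\nabla\cdot(A\nabla u)+q\cdot\nabla u+f(z,u)$, with $\nu\cdot A\nabla u=0$ on $\partial\Omega$, of the form $u=\varphi(x\cdot e+ct,z)$. Here $\varphi$ is periodic in $z$, and $\varphi(-\infty,z)=0$, $\varphi(+\infty,z)=1$ uniformly in $z$.
\end{defin}

For an admissible flow $b$, let $\cL=\nabla\cdot(A\nabla\,\cdot)+b\cdot\nabla$. There is a unique periodic $\chi$ with $\av\chi=0$ such that $H=\te\cdot z+\chi$ solves
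\begin{equation}\label{cell}
\cL H=0\hbox{ in }\Omega,\qquad\nu\cdot A\nabla H=0\hbox{ on }\partial\Omega.
\end{equation}

\begin{defin}
The effective diffusivity of $b$ in the direction $e$ is $D(b)=\av{|\nabla H|_A^2}$.
\end{defin}

The number $D(0)$ is the minimum of $\av{|\te+\nabla w|_A^2}$ over periodic $w$. It is positive because $\Omega$ is connected. Hence $D(b)\ge D(0)>0$. The effective diffusivity of the linear part of (\ref{eqM}) is $MD(M^{\gamma-1}q)$.

\subsection{Known results on the speed and its asymptotics}

\begin{thm}[Berestycki, Hamel \cite{BH}; Berestycki, Hamel, Nadirashvili \cite{BHN}]\label{known}
There is a number $c^*=c^*_{\Omega,A,q,f}(e)>0$ with the following properties.

a) If $f$ is of the combustion type, a front exists if and only if $c=c^*$. It is increasing in $t$ and unique up to shifts in $t$.

b) If $f$ is of the ZFK type, a front exists if and only if $c\ge c^*$. Moreover, $c^*$ is the limit as $\theta\to0$ of the speeds of combustion nonlinearities $f_\theta\le f$ obtained by cutting $f$ off near $u=0$ {\rm(\cite[Section 6]{BH})}.

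c) If $f$ is of the KPP type, $c^*=\min_{\lambda>0}k(\lambda)/\lambda$. Here $k(\lambda)$ is the principal eigenvalue of $\nabla\cdot(A\nabla\,\cdot)+q\cdot\nabla+\zeta$, acting on functions $v$ such that $e^{-\lambda x\cdot e}v$ is periodic and $\nu\cdot A\nabla v=0$ on $\partial\Omega$.
\end{thm}

We denote by $c_0=c_0(\bar f)>0$ the least $c$ for which
\begin{equation}\label{ode}
U''-cU'+\bar f(U)=0,\qquad U'>0,\qquad U(-\infty)=0,\quad U(+\infty)=1
\end{equation}
has a solution. In the KPP case, $c_0=2\sqrt{\av\zeta}$.

Several extensions of (\ref{old}) are known when the P\'eclet number is bounded. For KPP reactions without drift, the condition on $A$ was removed by El Smaily, Hamel and Roques \cite{EHR} in $\R$ and by Nadin \cite{N} in $\R^N$. Heinze \cite{H} treated combustion nonlinearities $f=f(u)$ in $\R^N$ in the scaling $\gamma=1$. Ding and Xu \cite{DX} recently treated bistable reactions in $\R^N$ in the scaling $\gamma=1/2$.

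For unbounded P\'eclet numbers, the closest work is that of Ryzhik and Zlato\v s \cite{RZ}, which builds on Novikov and Ryzhik \cite{NR}. For $\Omega=\R^2$, $A=Id$ and a KPP reaction $f(u)$, they prove that $c^*/(2\sqrt{f'(0)D})\to1$ as $f'(0)\to0$, uniformly in the flow. This covers all $\gamma$ in that setting. In $\R^N$, Zlato\v s \cite{Z1} computed the iterated limit in which a KPP speed is first divided by the amplitude of the flow, the amplitude tends to infinity, and then $f'(0)\to0$. In \cite{Z2} he showed that $c^*$ and $\sqrt D$ are comparable in $\R^2$ for ZFK and combustion reactions, and that flow-independent bounds of this kind fail when $N\ge3$. We know of no earlier result giving, for general flows, the exact asymptotics of (\ref{eqM}) with $\gamma>1$ when $N\ge3$ or when $f$ is not of the KPP type.

\section{The minimal speed within large diffusion factors and large drifts}\label{large}

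For $N\ge4$, we set
\[
\mu=\frac{2(N-3)}{N+1},\qquad\gamma_N=1+\frac1\mu=\frac{3N-5}{2N-6}.
\]
Thus $\gamma_4=7/2$, $\gamma_5=5/2$, and $\gamma_N>3/2$ for all $N\ge4$.

\begin{thm}\label{main}
Let $\Omega$ and $A$ be as in Section \ref{frame}, let $q$ be admissible, and let $f$ be of the ZFK or combustion type. Let $\gamma\in\R$, with $\gamma\le\gamma_N$ if $N\ge4$. Then
\begin{equation}\label{limit}
\lim_{M\to+\infty}\frac{c^*_{\Omega,MA,M^\gamma q,f}(e)}{\sqrt{M\,D(M^{\gamma-1}q)}}=c_0(\bar f).
\end{equation}
\end{thm}

The restriction on $\gamma$ cannot be weakened in any dimension $N\ge4$.

\begin{thm}\label{sharp}
Let $N\ge4$, $\gamma>\gamma_N$, $\Omega=\R^N$, $A=Id$ and $e=(1,0,\dots,0)$. There exist an admissible flow $q$ and a sequence $M_k\to+\infty$ along which the quotient in (\ref{limit}) tends to $+\infty$ for every KPP nonlinearity $f=f(u)$, and to $0$ for every combustion nonlinearity $f=f(u)$.
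\end{thm}

The flow may also vary with $M$. For an admissible $b$, put
\[
P(b)=2+\frac{\|b\|_\infty}{\sqrt{D(b)}},\qquad
\cT(b)=\left\{\begin{array}{ll}\log P(b)&\hbox{if }N\le3,\\ P(b)^\mu&\hbox{if }N\ge4.\end{array}\right.
\]

\begin{thm}\label{unif}
Let $\Omega$, $A$ and $f$ be as in Theorem \ref{main}. If $b_n$ are admissible flows and $M_n/\cT(b_n)\to+\infty$, then
\begin{equation}\label{limn}
\lim_{n\to+\infty}\frac{c^*_{\Omega,M_nA,M_nb_n,f}(e)}{\sqrt{M_nD(b_n)}}=c_0(\bar f).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $N$ be arbitrary and write $c^*(M)=c^*_{\Omega,MA,M^\gamma q,f}(e)$. As $M\to+\infty$:

a) if $\gamma<1$, then $c^*(M)/\sqrt M\to c_0\sqrt{D(0)}$;

b) if $\gamma=1$, then $c^*(M)/\sqrt M\to c_0\sqrt{D(q)}$;

c) if $\gamma>1$ and $D(Sq)/S^2\to D_\infty>0$ as $S\to+\infty$, then $c^*(M)/M^{\gamma-1/2}\to c_0\sqrt{D_\infty}$.
\end{cor}

\begin{remarks}\rm
\begin{itemize}
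\item We have $D(0)\le\av{\te\cdot A\te}$, with equality exactly when $\nabla\cdot(A\te)=0$ in $\Omega$ and $\nu\cdot A\te=0$ on $\partial\Omega$. So a) contains (\ref{old}). It also shows that these two conditions are necessary for the limit to be (\ref{old}).
\item The following heuristic explains the value of $\gamma_N$. Suppose that a flow of amplitude $S=M^{\gamma-1}$ contains a channel of radius $\rho$ directed along $e$. Measure time by the diffusion time of a cell. A particle stays in the channel for a time $\rho^2$ and travels a distance $S\rho^2$. The channel adds $S^2\rho^{N+1}$ to $D$, so it is barely seen when $\rho=S^{-2/(N+1)}$. The length of a flight is then $S^{\mu/2}$, and this exceeds the width $\sqrt M$ of the front precisely when $\gamma>\gamma_N$.
\end{itemize}
\end{remarks}

\section{The minimal speed within small reaction coefficients}\label{small}

Theorem 5.2 of \cite{E} concerns a reaction $Bf$ and a drift $B^\gamma q$ with $\gamma\ge1/2$. Here the drift is allowed to blow up as $B\to0$.

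\begin{thm}\label{reac}
Let $\Omega,A,q,f$ be as in Theorem \ref{main}. Let $\gamma\in\R$, with $\gamma\ge-\frac{N+1}{2N-6}$ if $N\ge4$. Then
\[
\lim_{B\to0^+}\frac{c^*_{\Omega,A,B^\gamma q,Bf}(e)}{\sqrt{B\,D(B^\gamma q)}}=c_0(\bar f).
\]
If $N\ge4$, the conclusion fails in general for every smaller $\gamma$.
\end{thm}

\section{Proofs of the announced results}\label{proofs}

Unless a domain is indicated, integrals and measures of sets are taken over $C$. The letter $K$ denotes positive constants which may depend on $\Omega$ and $A$, but \emph{never on the flow $b$ or on $M$}. We call $\nu\cdot A\nabla w=0$ the Neumann condition.

Periodic functions live on a compact connected manifold, possibly with boundary. So the Poincar\'e and Sobolev inequalities hold for them, and a continuous periodic $w$ has a unique median $\med w$. We will often use that $\int w\,b\cdot\nabla w=0$ for periodic $w\in H^1$.

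Put $g=|\nabla H|_A^2/D(b)$, so that $g\ge0$ and $\av g=1$. The second corrector $Y$ is the periodic solution of
\begin{equation}\label{Y}
\cL Y=1-g,\qquad\nu\cdot A\nabla Y=0\hbox{ on }\partial\Omega,\qquad\med Y=0.
\end{equation}
By Schauder theory, $H$ and $Y$ are $C^2$ up to the boundary. Set $\Theta(b)=1+\|Y\|_\infty$. The positive results follow from two propositions.

\begin{prop}\label{P1}
If $\Theta(b_n)/M_n\to0$, then (\ref{limn}) holds.
\end{prop}

\begin{prop}\label{P2}
a) For every admissible flow $b$, $\Theta(b)\le K\cT(b)$.

b) If $N\ge4$ and $q$ is a fixed admissible flow, then $\Theta(Sq)=o(S^\mu)$ as $S\to+\infty$.
\end{prop}

\subsection{Proofs of Theorems \ref{main}, \ref{unif}, \ref{reac} and of Corollary \ref{cor}}

Theorem \ref{unif} follows at once from Propositions \ref{P1} and \ref{P2} a).

For Theorem \ref{main}, take $b=M^{\gamma-1}q$. If $\gamma\le1$, then $\Theta(b)$ is bounded. If $\gamma>1$ and $N\le3$, then $\Theta(b)=O(\log M)$. If $N\ge4$ and $1<\gamma\le\gamma_N$, then $\Theta(b)=o(M^{(\gamma-1)\mu})=o(M)$. Proposition \ref{P1} applies in each case.

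In Corollary \ref{cor}, $P(M^{\gamma-1}q)$ is bounded in the three cases, so Theorem \ref{unif} applies. For a), we also need $D(b)\to D(0)$ as $\|b\|_\infty\to0$. Let $w=H_b-H_0$ be the difference of the corresponding solutions of (\ref{cell}). Then $\int|\nabla w|_A^2=\int w\,b\cdot\nabla H_0$, whence $\|\nabla w\|_2\le K\|b\|_\infty$.

Finally, rescaling time gives $c^*_{\Omega,A,B^\gamma q,Bf}(e)=B\,c^*_{\Omega,MA,M^{1-\gamma}q,f}(e)$ with $M=1/B$. Hence Theorem \ref{reac} is a restatement of Theorems \ref{main} and \ref{sharp}.\fin

\subsection{Proof of Proposition \ref{P1}}

The first lemma is Stampacchia's truncation argument \cite{S}. The fact that it gives bounds independent of an incompressible drift is well known; see for instance \cite{BKNR}.

\begin{lem}\label{stamp}
Let $w\in C^2(\overline\Omega)$ be periodic and let $a\ge0$.

a) If $l_0\ge\med w$ and $\int|\nabla(w-l)_+|^2\le a^2|\{w>l\}|$ for all $l\ge l_0$, then
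\[
\max w\le l_0+Ka\,|\{w>l_0\}|^{1/N}.
\]

b) If $\cL w\ge-a$ and $w$ satisfies the Neumann condition, then $\max w\le\med w+Ka$.
\end{lem}

\noindent\textbf{Proof.} a) Let $I(l)=\int(w-l)_+$, so that $-I'(l)=|\{w>l\}|$ a.e. For $l\ge l_0$, the function $(w-l)_+$ vanishes on half of the cell. The Sobolev inequality in $W^{1,1}$ gives
\[
I\le K(-I')^{1/N}\int|\nabla(w-l)_+|\le Ka\,(-I')^{1+1/N}.
\]
Integrating this differential inequality, we find that $I$ vanishes beyond the level $l_0+Ka^{N/(N+1)}I(l_0)^{1/(N+1)}$. Since $I(l_0)\le Ka|\{w>l_0\}|^{1+1/N}$, the claim follows.

b) For $l\ge\med w$, test the inequality with $(w-l)_+$. By the Poincar\'e inequality,
\[
\int|\nabla(w-l)_+|^2\le Ka\int(w-l)_+\le Ka\,|\{w>l\}|^{1/2}\|\nabla(w-l)_+\|_2.
\]
Now apply a).\fin

In the rest of this subsection, $K$ may also depend on $f$ and $c$. The next lemma uses classical phase plane arguments, as in \cite{AW}.

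\begin{lem}\label{prof}
Let $c>0$, $c\ne c_0$. There are $\sigma>0$, an interval $I$ and smooth functions $U$ and $\omega>0$ on $I$, with $|U^{(j)}|+|\omega^{(j)}|\le K\omega$ for $0\le j\le4$, such that:

$(+)$ if $c>c_0$, then $I=\R$, $\omega=U$, $U(-\infty)=0$, $U(+\infty)=+\infty$, and $cU'-U''-\bar f(U)\ge\sigma\omega$;

$(-)$ if $c<c_0$, then $I=[s_0,\infty)$, $\omega=1$, $U(s_0)<0$, $\sup U<1$, $U$ is a positive constant near $+\infty$, and $cU'-U''-\bar f(U)\le-\sigma\omega$.
\end{lem}

\noindent\textbf{Proof.} Write the solution of (\ref{ode}) with speed $c_0$ as $U_0'=p_0(U_0)$. Then $p_0>0$ and $p_0'=c_0-\bar f/p_0$ on $(0,1)$, and $p_0(0)=p_0(1)=0$. Extend $p_0$ by $0$ for $u>1$.

$(+)$ Let $\eta=(c-c_0)/2$ and $p=p_0+\eta u$. Then $\eta u\le p\le cu$, and $p'+\bar f/p\le c-\eta$ for $u\ne1$. The solution of $V'=p(V)$, $V(0)=1$, is $C^1$ on $\R$ and goes from $0$ to $+\infty$. In the sense of distributions,
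\[
cV'-V''-\bar f(V)\ge\eta\,p(V)\ge\eta^2V.
\]
Since $0<V'\le cV$ and $\bar f$ is Lipschitz, a mollification $U$ of $V$ at a small scale has all the required properties, with $\sigma=\eta^2/2$.

$(-)$ For $a<1$ close to $1$, let $V_a$ solve $V''-cV'+\bar f(V)=0$ with $V(0)=a$, $V'(0)=0$. As $\bar f(a)>0$ and $e^{-cs}V_a'$ is nonincreasing, $V_a'>0$ on $(-\infty,0)$. We claim that some $V_a$ takes a negative value on this half-line.

Suppose not. Then $V_a'(-\infty)=0$ and $\bar f$ vanishes on $[0,V_a(-\infty)]$. Write $V_a'=p_a(V_a)$ and extend $p_a$ by zero to $[0,1]$. On $[0,a]$ we have $(p_a^2)'=2(cp_a-\bar f)$ and $p_a\le cu$. Along a sequence $a\to1$, the functions $p_a$ converge uniformly to some $p\ge0$, with $(p^2)'=2(cp-\bar f)$ and $p(0)=p(1)=0$. The function $p^2-p_0^2$ has a negative derivative at each point of $(0,1)$ where it is nonpositive, and it vanishes at $1$. Hence $p>p_0>0$ on $(0,1)$. Then $V'=p(V)$ defines a solution of (\ref{ode}) with speed $c<c_0$, which is impossible.

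Fix $a$ and $s_0<0$ with $V_a(s_0)<0$. For small $\sigma\in(0,\bar f(a)/2)$, let $V$ solve $V''-cV'+\bar f(V)=2\sigma$ on $[s_0-1,0]$ with the same data at $0$. By continuity, $V(s_0)<0$ and $V<1$. Extend $V$ by $a$ on $[0,\infty)$. Then $V\in C^{1,1}$ and $cV'-V''-\bar f(V)\le-2\sigma$ a.e. A mollification gives $U$.\fin

\noindent\textbf{Proof of Proposition \ref{P1}.} Fix $c>0$ with $c\ne c_0$, and take $U,\omega,\sigma$ from Lemma \ref{prof}. The sign $\pm$ is that of $c-c_0$. Write $D=D(b)$ and $c^*=c^*_{\Omega,MA,Mb,f}(e)$. We show that $\pm(c\sqrt{MD}-c^*)\ge0$ as soon as $\Theta(b)/M$ is small enough.

\medskip\noindent\underline{Step 1: correctors.} The function
\[
F(z,s)=\frac{f(z,U(s))-\bar f(U(s))}{\omega(s)}
\]
is continuous, and it has limits, uniform in $z$, at the infinite ends of $I$. Hence there are points $s_1,\dots,s_n\in I$ and a smooth partition of unity $\varrho_1,\dots,\varrho_n$ on $I$, each $\varrho_i$ being locally constant outside a compact set, such that $a_i=F(\cdot,s_i)$ and $\beta_i=\omega\varrho_i$ satisfy
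\begin{equation}\label{appr}
\Big|f(z,U)-\bar f(U)-\sum_{i=1}^n\beta_i(s)a_i(z)\Big|\le\frac\sigma2\,\omega.
\end{equation}
The $a_i$ are Lipschitz, periodic and of zero average. Let $Y_i$ be the periodic solution of $\cL Y_i=-a_i$ with the Neumann condition and zero median. By Lemma \ref{stamp} b), $|Y_i|\le K$. We add the index $0$ by setting $Y_0=Y$, $a_0=g-1$ and $\beta_0=U''$. Then $|\beta_i|+|\beta_i'|+|\beta_i''|\le K\omega$ and $|a_i|\le K(1+g)$ for $0\le i\le n$.

Put $\cG=M\cL$, $\Gamma(v,w)=M\nabla v\cdot A\nabla w$, $h=H/\sqrt{MD}$ and $v_i=Y_i/M$. Then
\[
\cG h=0,\qquad\Gamma(h,h)=g,\qquad\cG v_i=-a_i,\qquad|v_i|\le\eps^2,\quad\hbox{where }\eps^2=K\Theta(b)/M.
\]

\noindent\underline{Step 2: the barriers.} We have no pointwise bound on $g$ or on $G=\sum_{i=0}^n\Gamma(v_i,v_i)$. The terms containing them will be absorbed by means of the function
\[
Z=B\eps\,v_0-\frac1\eps\sum_{i=0}^nv_i^2,
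\]
where $B\ge1$ is chosen below and $B\eps\le1$. With constants independent of $B$, we have $|Z|\le K\eps^2$, $\Gamma(Z,Z)\le KG$ and
\begin{equation}\label{GZ}
\cG Z=B\eps(1-g)-\frac2\eps G+\frac2\eps\sum_{i=0}^nv_ia_i\le B\eps(1-g)-\frac2\eps G+K\eps(1+g).
\end{equation}
Let $s=h(z)+ct+s_*$, with $s_*\in\R$ arbitrary. On the set where $s\in I$, define
\[
u^\pm(t,z)=U(s)+\sum_{i=0}^n\beta_i(s)v_i(z)\pm\omega(s)Z(z).
\]
This function satisfies the Neumann condition, because $h$ and the $v_i$ do. Moreover,
\begin{equation}\label{close}
|u^\pm-U(s)|+|u_t^\pm-cU'(s)|\le K\eps^2\omega.
\end{equation}
Since $U''g-\beta_0a_0=U''$, the chain rule gives
\[
\cG u^\pm=U''-\sum_{i=1}^n\beta_ia_i\pm\omega\,\cG Z+R,
\]
where
\[
R=\sum_{i=0}^n\big(\beta_i''g\,v_i+2\beta_i'\Gamma(h,v_i)\big)\pm\big(\omega''gZ+2\omega'\Gamma(h,Z)\big).
\]
By the Cauchy--Schwarz inequality, $|R|\le K\omega(\eps^2g+\sqrt{gG})\le\omega(G/\eps+K\eps g)$. Together with (\ref{GZ}), this yields
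\[
\omega\,\cG Z+|R|\le\eps\omega\big(B(1-g)+K_1(1+g)\big),
\]
with $K_1\ge1$ independent of $B$. We choose $B=K_1$, and the right side becomes $2K_1\eps\omega$. Using (\ref{appr}), (\ref{close}) and Lemma \ref{prof}, we get, for small $\eps$,
\begin{equation}\label{bar}
\pm\big(u_t^\pm-\cG u^\pm-f(z,u^\pm)\big)\ge\Big(\frac\sigma2-K\eps\Big)\omega\ge\frac\sigma4\,\omega.
\end{equation}

\noindent\underline{Step 3: comparison.} Note that $h-x\cdot e/\sqrt{MD}$ is bounded.

Let first $c<c_0$, and let $u$ be a front with speed $c^*$. For small $\eps$, $u^-$ is negative where $s=s_0$, its supremum is less than $1$, and it is bounded below by a positive constant for large $s$. If $s_*$ is very negative, then $u^-\le u$ on $\{t=0,\ s\ge s_0\}$. By the maximum principle, $u^-\le u$ on $\{t\ge0,\ s\ge s_0\}$. Since $u\to0$ as $x\cdot e+c^*t\to-\infty$, this forces $c^*\ge c\sqrt{MD}$.

Let now $c>c_0$. For small $\eps$ we have $U/2\le u^+\le2U$. Let $\hat f\le f$ be any combustion nonlinearity, with threshold $\hat\theta$, and let $\hat u$ be its front, with speed $\hat c$. If $\eta\in(0,\hat\theta/2)$ is small, then $u^++\eta$ is a supersolution of the equation with reaction $\hat f$. Indeed, where $u^++\eta\le\hat\theta$, the reaction $\hat f$ vanishes and $u^+_t-\cG u^+\ge0$. Elsewhere $\omega\ge\hat\theta/4$, so the right side of (\ref{bar}) absorbs the error $K\eta$. For large $s_*$ we have $\hat u\le u^++\eta$ at $t=0$, and hence for all $t\ge0$. Since $\hat u\to1$ as $x\cdot e+\hat ct\to+\infty$, this forces $\hat c\le c\sqrt{MD}$.

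If $f$ is of the combustion type, take $\hat f=f$. If it is of the ZFK type, take $\hat f=f_\theta$ as in Theorem \ref{known} b) and let $\theta\to0$; the smallness required of $\eps$ does not depend on $\hat f$. In both cases $c^*\le c\sqrt{MD}$.\fin

\subsection{Proof of Proposition \ref{P2}}

The next lemma is a De Giorgi iteration in which the drift is felt only on well chosen hyperplanes, so that the Sobolev inequality is used in dimension $N-1$. This gain of one dimension goes back to Frehse and R\r u\v zi\v cka and to Kontovourkis; see \cite{AD,BS} and the references there. We combine it with periodicity, which replaces the size $\|b\|_\infty$ of the drift by $|\lambda|\,\|b\|_\infty$. This is what produces the exponent $\mu$. We fix $\tau=1/40$ and, for $N\ge4$, put $\alpha=2/(N-3)$.

\begin{lem}\label{DG}
There is $\kappa>0$, depending only on $\Omega$ and $A$, with the following property. Let $\lambda\in\R$ and $\phi=\lambda\te\cdot z+p$, where $p\in C^2(\overline\Omega)$ is periodic, $\med p=0$ and $p\le1/4$. Assume that $\phi$ satisfies the Neumann condition and that $\cL\phi+|\nabla\phi|_A^2\ge0$. Put
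\[
Q=2+|\lambda|(1+\|b\|_\infty),\qquad E_0=\int|\nabla(p-\tau/4)_+|^2,
\]
and assume that
\begin{equation}\label{smallness}
|\lambda|+E_0\log Q\le\kappa\quad\hbox{if }N\le3,\qquad\quad|\lambda|\log Q+QE_0^\alpha\le\kappa\quad\hbox{if }N\ge4.
\end{equation}
Then $p\le\tau$.
\end{lem}

\noindent\textbf{Proof.} Let $\ell=L_1+\dots+L_d$. For small $\kappa$ we have $|\lambda|\le1$ and $\ell|\lambda|\le\tau/4$. We may assume that $E_0>0$.

\medskip\noindent\underline{Step 1: an energy inequality.} Call a Lipschitz function $\xi$ a \emph{gauge} if $\xi-\te\cdot z$ is periodic, $|\xi-\te\cdot z|\le\ell$ and $|\nabla\xi|\le2$. For a gauge $\xi$ and a level $l\ge\tau/4$, let $w=(\phi-\lambda\xi-l)_+$. This function is periodic, it is at most $1/2$, and it vanishes where $p\le0$. On $\{w>0\}$ we have $\nabla\phi=\nabla w+\lambda\nabla\xi$. Testing the inequality for $\phi$ with $w$ gives
\[
\int\nabla w\cdot A\nabla\phi\le\frac12\int_{\{w>0\}}|\nabla\phi|_A^2+\lambda\int w\,b\cdot\nabla\xi.
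\]
On $\{w>0\}$, $\nabla w\cdot A\nabla\phi-\frac12|\nabla\phi|_A^2=\frac12|\nabla w|_A^2-\frac12\lambda^2|\nabla\xi|_A^2$. Therefore
\begin{equation}\label{cacc}
\int|\nabla w|^2\le KQ\,|\{w>0,\ \nabla\xi\ne0\}|.
\end{equation}

\noindent\underline{Step 2: choice of the gauges.} Put $\tau_j=2^{-j-3}\tau$, $l_0=\tau/4$, $l_{j+1}=l_j+\tau_j+2\ell|\lambda|$ and $\xi_0=\te\cdot z$. Given a gauge $\xi_j$, let
\[
w_j=(\phi-\lambda\xi_j-l_j)_+,\qquad E_j=\int|\nabla w_j|^2.
\]
By the Poincar\'e inequality and the extension theorem, $w_j$ extends to a function $\tilde w_j$ on a fixed flat torus of dimension $N$, with periods $L_1,\dots,L_d$ in $x$, such that $\|\tilde w_j\|_{H^1}^2\le KE_j$.

For each $i\le d$, there is a set $G_i\subset[0,L_i]$ with $|G_i|\ge L_i/2$ such that, for $t\in G_i$, the squared $H^1$ norm of $\tilde w_j$ on the slice $\{x_i=t\}$ is at most $KE_j$. On such a slice, the $(N-1)$-dimensional measure of $\{\tilde w_j>\tau_j\}$ is at most
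\[
m_j=K(4^jE_j)^{1+\alpha}\quad\hbox{if }N\ge4,\qquad m_j=K\exp\big(-1/(K4^jE_j)\big)\quad\hbox{if }N\le3.
\]
This follows from the embedding $H^1\subset L^{2(N-1)/(N-3)}$ on the slice if $N\ge4$, from Trudinger's inequality if $N=3$, and from $H^1\subset L^\infty$ if $N\le2$.

Extend the sets $G_i$ periodically and define, with $e=(e^1,\dots,e^d)$,
\[
\xi_{j+1}(z)=\sum_{i=1}^de^i\,\frac{L_i}{|G_i\cap[0,L_i]|}\int_0^{x_i}\mathbf 1_{G_i}.
\]
This is a gauge, and its gradient vanishes a.e.\ outside $\bigcup_i\{x_i\in G_i\}$. Since $|\xi_{j+1}-\xi_j|\le2\ell$, we have $\{w_{j+1}>0\}\subset\{w_j>\tau_j\}$. So (\ref{cacc}) yields
\begin{equation}\label{rec}
E_{j+1}\le KQ\,m_j.
\end{equation}

\noindent\underline{Step 3: conclusion.} Each change of gauge costs $2\ell|\lambda|$ in the level, so we stop after finitely many steps.

If $N\le3$, take $J=1$. By (\ref{smallness}) and (\ref{rec}), $E_1\le KQ^{1-1/(K\kappa)}$.

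If $N\ge4$, note that $4^{1+\alpha}=2^{(N-1)\alpha}$. For small $\kappa$, (\ref{smallness}) and (\ref{rec}) give $E_j\le2^{-(N-1)j}E_0$ by induction. Take for $J$ the least integer with $2^{(N-1)J}\ge Q^N$. Then $J\le K\log Q$ and $E_J\le Q^{-N}E_0$.

In both cases, $Q^NE_J$ and $J|\lambda|$ are as small as we wish if $\kappa$ is small. In particular we may assume $(2J+1)\ell|\lambda|\le\tau/8$. Then $\{p>3\tau/4\}\subset\{w_J>\tau/8\}$, and this set has measure at most $KE_J$. By (\ref{cacc}) with $\xi=\te\cdot z$, Lemma \ref{stamp} a) applies to $p$ above the level $3\tau/4$, with $a^2=KQ$. Hence
\[
\max p\le\frac{3\tau}4+KQ^{1/2}E_J^{1/N}\le\tau.
\]
\fin

\noindent\textbf{Proof of Proposition \ref{P2}.} We apply the lemma to the logarithm of a principal eigenfunction. Its decomposition in Step 1 and the identities (\ref{ids}) are taken from \cite{NR,RZ}.

\medskip\noindent\underline{Step 1: the eigenfunction.} For $\lambda\ge0$, let $k$ and $e^\psi$ be the principal eigenvalue and eigenfunction of $\cL+2\lambda\nabla H\cdot A\nabla+\lambda^2|\nabla H|_A^2$, with periodic and Neumann conditions, normalized by $\av\psi=0$. Then $\phi=\lambda H+\psi$ satisfies the Neumann condition and
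\begin{equation}\label{HJ}
\cL\phi=\cL\psi=k-|\nabla\phi|_A^2.
\end{equation}
Integrating (\ref{HJ}) against $1$ and against $\psi$, we get
\begin{equation}\label{ids}
k=\av{|\nabla\phi|_A^2}\ge0,\qquad\av{|\nabla\psi|_A^2}=\av{\psi\,|\nabla\phi|_A^2}.
\end{equation}
The quantity $X(\lambda)=\osc(\lambda\chi)+\osc\psi$ is continuous in $\lambda$, and $X(0)=0$.

Put $\Lambda=\lambda^2D(b)$, so that $\lambda^2\le K\Lambda$. Suppose that $X(\lambda)\le1/4$. Then $|\psi|\le1/4$, and (\ref{ids}) gives $\sqrt k\le\sqrt\Lambda+\frac12\sqrt k$. Thus
\begin{equation}\label{kb}
k\le4\Lambda,\qquad\av{|\nabla\psi|_A^2}\le\Lambda.
\end{equation}
Consider the three functions $\lambda H$, $-\lambda H$ and $\phi$, shifted by constants so that their periodic parts $p$ have zero median. Each satisfies $\int|\nabla p|^2\le K\Lambda$ and all the assumptions of Lemma \ref{DG}, except perhaps (\ref{smallness}).

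\medskip\noindent\underline{Step 2: a continuity argument.} We claim the following, for $\Lambda_*>0$ below a small constant depending only on $\Omega$ and $A$.
\begin{quote}
$(*)$ If the three functions satisfy (\ref{smallness}) whenever $\Lambda\le\Lambda_*$ and $X(\lambda)\le1/4$, then $\Theta(b)\le K/\Lambda_*$.
\end{quote}
Let $\Lambda\le\Lambda_*$ and $X(\lambda)\le1/4$. By the Poincar\'e inequality, the medians of $\lambda\chi$, $\psi$ and $\lambda\chi+\psi$ are at most $K\sqrt\Lambda$ in absolute value. So Lemma \ref{DG} gives
\[
|\lambda\chi|\le\tau+K\sqrt\Lambda,\qquad\lambda\chi+\psi\le\tau+K\sqrt\Lambda.
\]
Since $\cL\psi\le k\le4\Lambda$, Lemma \ref{stamp} b) gives $\psi\ge-K\sqrt\Lambda$. Hence $X(\lambda)\le4\tau+K\sqrt\Lambda\le1/8$. By continuity, $X(\lambda)\le1/8$ on the whole range $\Lambda\le\Lambda_*$.

Take now $\Lambda=\Lambda_*$ and $W=-4e^{-\psi}/\Lambda$. We have $1/2\le e^{-\psi}\le2$, and $\Lambda g=|\lambda\nabla H|_A^2\le2|\nabla\phi|_A^2+2|\nabla\psi|_A^2$. By (\ref{HJ}) and (\ref{kb}),
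\[
\cL W=\frac{4e^{-\psi}}\Lambda\big(k-|\nabla\phi|_A^2-|\nabla\psi|_A^2\big)\le32-g.
\]
Thus $\cL(Y-W)\ge-31$. Since $-8/\Lambda\le W<0$, Lemma \ref{stamp} b) yields $Y\le Y-W\le8/\Lambda+K$. The same lemma gives $Y\ge-K$, because $\cL Y\le1$. This proves $(*)$.

\medskip\noindent\underline{Step 3: proof of a).} For the three functions,
\[
|\lambda|\le K\sqrt\Lambda,\qquad E_0\le K\Lambda,\qquad Q\le2+K\sqrt\Lambda\,P(b).
\]
Take $\Lambda_*=\kappa_1/\cT(b)$ with $\kappa_1$ a small constant. If $N\le3$, then (\ref{smallness}) is immediate. If $N\ge4$, it follows from the boundedness of $P^{-\mu/2}\log P$ for $P\ge2$ and from the identity
\begin{equation}\label{expo}
\mu\,(\alpha+1/2)=1.
\end{equation}
So $(*)$ gives a).

\medskip\noindent\underline{Step 4: proof of b).} Let $S_n\to+\infty$ and $b=S_nq$. It is enough to prove the claim along a subsequence. If $D(S_nq)\to+\infty$, then $P(b)=o(S_n)$ and a) applies. Otherwise we may assume that $D(S_nq)$ is bounded, and that the solutions $H_n$ of (\ref{cell}) converge weakly in $H^1(C)$ to some $H_\infty$. Dividing (\ref{cell}) by $S_n$, we find $q\cdot\nabla H_\infty=0$. Testing (\ref{cell}) with the periodic function $w_n=H_n-H_\infty$ then gives $\int\nabla w_n\cdot A\nabla H_n=0$. Hence
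\[
\int|\nabla w_n|_A^2=-\int\nabla w_n\cdot A\nabla H_\infty\to0,
\]
and the functions $|\nabla H_n|^2$ are uniformly integrable.

Fix any $R>0$ and put $\Lambda_*=RS_n^{-\mu}$. The following estimates hold as $n\to\infty$, uniformly over those $\lambda$ for which $\Lambda\le\Lambda_*$ and $X(\lambda)\le1/4$. By (\ref{ids}),
\[
\av{|\nabla\psi|_A^2}\le4\lambda^2\av{|\psi|\,|\nabla H_n|_A^2}=o(\Lambda_*),
\]
since $|\psi|\le1/4$ and $\|\psi\|_2^2\le K\Lambda_*\to0$. For each of the three functions, $|\{p>\tau/4\}|\le K\Lambda_*\to0$. By uniform integrability again,
\[
E_0\le2\lambda^2\int_{\{p>\tau/4\}}|\nabla\chi|^2+2\int|\nabla\psi|^2=o(\Lambda_*).
\]
Also $Q=O(1+S_n\sqrt{\Lambda_*})$. So $|\lambda|\log Q\to0$ and, by (\ref{expo}), $QE_0^\alpha\to0$. Now $(*)$ gives $\Theta(S_nq)\le KS_n^\mu/R$ for large $n$, with $K$ independent of $R$. This proves b).\fin

\subsection{Proof of Theorem \ref{sharp}}

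That thin channels separate $c^*$ from $\sqrt D$ in dimension $N\ge3$ is in the spirit of \cite{Z2}. Here we need a single flow that works at infinitely many scales, although a true channel would make $D(Sq)$ grow like $S^2$. We therefore use pairs of opposite channels joined by a very slow leak.

All periods are $2\pi$. Write $z=(x_1,\hat x)$ and $\hat x=(x_2,x')$, where $x'\in\R^m$ and $m=N-2\ge2$, and put $r=|x'|$. Our flows depend only on $\hat x$. Integrals and norms in $\hat x$ are taken for the normalized measure on the torus $\mathbb T^{N-1}$. We fix a smooth nonincreasing function $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\gamma>\gamma_N$, we can fix $\delta\in(0,1/4)$ such that
\begin{equation}\label{delta}
\frac{N+1}2+3\delta<(N-3)(\gamma-1).
\end{equation}

\noindent\underline{Step 1: one block.} Let $0<R<1$ and let $\rho>0$ be small compared with $R$. Put $\hat x_+=(3\rho,0)$ and $\hat x_-=(\pi-3\rho,0)$, and define on one period
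\[
\Psi_0=\eta(4r/R)\sin x_2,\qquad\Psi_1=(1-\rho^N)\sin x_2\sum_\pm\eta\big(|\hat x-\hat x_\pm|/\rho\big),\qquad\Psi=\Psi_0-\Psi_1,
\]
\[
V=\big(m\Psi+r\partial_r\Psi,\ -x'\,\partial_2\Psi\big),\qquad q^{R,\rho}=(\partial_2\Psi_0,\ V).
\]
The flow $q^{R,\rho}$ is smooth, divergence free, of zero average, and supported in $\{r\le R/2\}$. We have $|\Psi_1|\le K\rho$ and $|\Psi_0|+|\partial_2\Psi_0|+|\partial_2\Psi_1|\le K$. By scaling, $\|q^{R,\rho}\|_{C^{1,\delta}}\le K_R\,\rho^{-\delta}$. On the ball $B(\hat x_+,\rho)$ we have $\Psi=\rho^N\sin x_2$, so that
\begin{equation}\label{island}
q_1^{R,\rho}\ge\frac12\quad\hbox{and}\quad|V|\le K\rho^N\qquad\hbox{on }B(\hat x_+,\rho).
\end{equation}

For $0<t<R$, let $\ell_t=\log\big(\min\{\max\{r,t\},R\}/R\big)$. It vanishes for $r\ge R$. Since $m\ge2$, both $\|\ell_t\|_\infty$ and $\|\nabla\ell_t\|_2^2$ are at most $K\log(1/t)$. A direct computation gives
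\begin{equation}\label{res}
q^{R,\rho}\cdot\nabla(x_1+\ell_t)=\partial_2\Psi_1+\mathbf 1_{\{r<t\}}\,\partial_2\Psi.
\end{equation}

We claim that there is a smooth periodic $h_1(\hat x)$, supported in $\{r\le R/4\}$, such that
\begin{equation}\label{h1}
V\cdot\nabla h_1=-\partial_2\Psi_1.
\end{equation}
In the region $\mathcal D=\{\rho/2\le x_2\le\pi-\rho/2,\ r\le R/4\}$ we have $\Psi>0$ and $\partial_r\Psi\ge0$. So the $x_2$-component $V_2$ of $V$ is positive there. The function $r^m\Psi$ is a first integral of $V$ and is increasing in $r$ in $\mathcal D$. It is at most $5\cdot2^m\rho^{m+1}$ on the support of $\Psi_1$, and at least $(R/4)^m\rho/4$ on $\mathcal D\cap\{r=R/4\}$.

Hence, for small $\rho$, the orbits of $V$ which meet the support of $\Psi_1$ cross $\mathcal D$ as graphs over $x_2$ and stay away from $\{r=R/4\}$. Along them $x'$ keeps its direction. They are symmetric about $x_2=\pi/2$, because $\Psi$ is. The function $\partial_2\Psi_1/V_2$ is odd for this symmetry. Define $h_1$ by integrating $-\partial_2\Psi_1/V_2$ with respect to $x_2$ along these orbits, starting from $0$ at $x_2=\rho/2$, and set $h_1=0$ elsewhere. Then $h_1$ is smooth and vanishes for $x_2\le\rho$ and for $x_2\ge\pi-\rho$. This proves the claim.

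\medskip\noindent\underline{Step 2: the flow.} Choose disjoint closed balls of radii $R_k<1$, $k\ge1$, inside one period cell of the variable $x'$. Let $q^{(k)}$ be the block $q^{R_k,\rho_k}$, translated to the centre of the $k$-th ball. A superscript $(k)$ marks the objects of Step 1 attached to this block. We set
\[
q=\sum_{k\ge1}\rho_k^{2\delta}\,q^{(k)}.
\]
The $\rho_k$ are chosen inductively, so small that
\[
\|\rho_k^{2\delta}q^{(k)}\|_{C^{1,\delta}}\le2^{-k},\qquad\rho_k^{2\delta}\le2^{-k},\qquad\rho_k^{2\delta}\le2^{-k}\rho_j^{3N}\ \hbox{ for }j<k,
\]
that $\rho_k<R_j$ for $j\le k$, and that (\ref{hb}) below holds. In particular $q$ is admissible.

Fix $k$, write $\rho=\rho_k$, and put
\[
T=\rho^{-\frac{N+1}2-\delta},\qquad S=\rho^{-2\delta}T,\qquad M=M_k=S^{1/(\gamma-1)},\qquad b=Sq=M^{\gamma-1}q.
\]
Then $T\le S\le\rho^{-N}$ and $M_k\to+\infty$. By (\ref{delta}),
\begin{equation}\label{super}
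M\rho^{N-3}\to0\qquad\hbox{as }k\to+\infty.
\end{equation}
With $t=\rho^{3N}$, define
\[
h=\sum_{j\le k}\ell_t^{(j)}+\sum_{j<k}h_1^{(j)},\qquad\widetilde H=x_1+h.
\]
There is a constant $K_k$, depending on the previous blocks but not on $\rho_k$, such that
\begin{equation}\label{hb}
\|h\|_\infty+\|\nabla\widetilde H\|_2\le K_k\log(1/\rho)\le\rho^{-\delta/2},
\end{equation}
the last inequality being a condition on $\rho_k$.

From now on, constants do not depend on $k$. By (\ref{res}) and (\ref{h1}), $b\cdot\nabla\widetilde H=\partial_2F$, where $F=T\Psi_1^{(k)}+F_1$ and
\[
F_1=S\sum_{j\le k}\rho_j^{2\delta}\,\mathbf 1_{\{r^{(j)}<t\}}\Psi^{(j)}+S\sum_{j>k}\rho_j^{2\delta}\,\Psi_0^{(j)}.
\]
We have $\|F_1\|_2+\|\partial_2F_1\|_2\le KS(t^{m/2}+\rho^{3N})\le K\rho^{2N}$. The support of $\Psi_1^{(k)}$ has measure at most $K\rho^{N-1}$. Therefore
\begin{equation}\label{Fb}
\|F\|_2\le K\rho^{-\delta},\qquad\|b\cdot\nabla\widetilde H\|_1\le K\rho^{\frac{N-3}2-\delta}.
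\end{equation}

\noindent\underline{Step 3: the effective diffusivity.} We show that
\begin{equation}\label{Db}
K^{-1}\rho^{-\delta}\le\sqrt{D(b)}\le K\rho^{-\delta}.
\end{equation}
By uniqueness, $\chi$ depends only on $\hat x$. Testing (\ref{cell}) with $w=H-\widetilde H$ gives
\[
\int\nabla w\cdot\nabla H=\int w\,b\cdot\nabla\widetilde H=-\int F\,\partial_2w.
\]
Hence $\|\nabla w\|_2\le\|\nabla\widetilde H\|_2+\|F\|_2$. The upper bound follows from (\ref{hb}) and (\ref{Fb}).

For the lower bound, write $b=(b_1,\hat b)$ and let $v=\eta(2|\hat x-\hat x_+^{(k)}|/\rho)$. By (\ref{island}), $b_1\ge T/2$ and $|\hat b|\le K$ on the support of $v$. Testing (\ref{cell}) with $v$ gives
\[
K^{-1}T\rho^{N-1}\le\int b_1v=\int(\nabla v-v\hat b)\cdot\nabla\chi\le K\rho^{\frac{N-3}2}\|\nabla\chi\|_2.
\]
Since $D(b)=1+\|\nabla\chi\|_2^2$, this proves (\ref{Db}).

\medskip\noindent\underline{Step 4: KPP fronts are too fast.} In the last two steps, $K$ may depend on $f$, and $c^*$ denotes $c^*_{\R^N,M Id,Mb,f}(e)$. By uniqueness, the eigenfunction in Theorem \ref{known} c) has the form $e^{\lambda x_1+\psi(\hat x)}$. Thus
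\[
k(\lambda)-f'(0)=M\big(\Delta\psi+|\nabla\psi|^2+\hat b\cdot\nabla\psi+\lambda^2+\lambda b_1\big).
\]
Integrating over the torus, we get $k(\lambda)\ge f'(0)$. Multiplying instead by $v^2$, integrating by parts and completing the square, we get
\[
(k(\lambda)-f'(0))\int v^2\ge M\int\Big(\lambda b_1v^2-\big|\nabla v-\tfrac12v\hat b\big|^2\Big)\ge M\Big(\frac{\lambda T}2-\frac{K_2}{\rho^2}\Big)\int v^2.
\]
Use the first bound if $\lambda\le4K_2/(T\rho^2)$, and the second one otherwise. This gives $c^*\ge K^{-1}T\rho^2$. By (\ref{Db}) and (\ref{super}),
\[
\frac{c^*}{\sqrt{MD(b)}}\ge\frac1{K\sqrt{M\rho^{N-3}}}\to+\infty.
\]

\noindent\underline{Step 5: combustion fronts are too slow.} The equation is invariant under translations in $x_1$. By Theorem \ref{known} a), these act on the front as shifts in time. So the front is $\varphi(x_1+c^*t,\hat x)$, where $\varphi(s,\hat x)$ is increasing in $s$ and solves
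\begin{equation}\label{tw}
c^*\varphi_s=M(\Delta\varphi+b\cdot\nabla\varphi)+f(\varphi)\qquad\hbox{in }\R\times\mathbb T^{N-1}.
\end{equation}
By elliptic estimates, $\nabla\varphi\to0$ as $s\to\pm\infty$. Integrating (\ref{tw}) against $1$ and against $\varphi$ gives the classical relations
\[
\iint f(\varphi)=c^*,\qquad M\iint|\nabla\varphi|^2\le\frac{c^*}2.
\]
Let $\bar\varphi(s)$ be the average of $\varphi(s,\cdot)$, and define $s_1$ by $\bar\varphi(s_1)=\theta/2$. For $s\le s_1$ we have $f(\varphi)\le K(\varphi-\bar\varphi)^2$. By the Poincar\'e inequality,
\[
\iint_{\{s<s_1\}}f(\varphi)\le\frac{Kc^*}M.
\]

Write $\widetilde H=s+h(\hat x)$, $s_2=s_1+\|h\|_\infty$ and $W=\theta c^*/(4\|f\|_\infty)$. Let $\Sigma$ be the slab $\{s_2<\widetilde H<s_2+W\}$. Multiply (\ref{tw}) by the function of $\widetilde H$ which equals $1$ for $\widetilde H\le s_2$, equals $0$ for $\widetilde H\ge s_2+W$, and is affine in between. Integrating by parts, we obtain
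\[
\frac{c^*}W\iint_\Sigma\varphi\le\frac MW\iint_\Sigma\big(\nabla\varphi\cdot\nabla\widetilde H+\varphi\,b\cdot\nabla\widetilde H\big)+\frac{Kc^*}M+\|f\|_\infty\big(W+2\|h\|_\infty\big).
\]
Since $s\ge s_1$ on $\Sigma$, the left side is at least $\theta c^*/2$. By the Cauchy--Schwarz inequality, the gradient term is at most $\sqrt{Mc^*/W}\,\|\nabla\widetilde H\|_2$. Also $\|f\|_\infty W=\theta c^*/4$. So, for large $M$,
\[
c^*\le K\big(\sqrt M\,\|\nabla\widetilde H\|_2+M\|b\cdot\nabla\widetilde H\|_1+\|h\|_\infty\big).
\]
By (\ref{hb}), (\ref{Fb}), (\ref{Db}) and (\ref{super}),
\[
\frac{c^*}{\sqrt{MD(b)}}\le K\big(\rho^{\delta/2}+\sqrt{M\rho^{N-3}}\big)\to0.
\]
The proof of Theorem \ref{sharp} is complete.\fin

\section{Applications to homogenization problems}\label{hom}

For $\eps>0$ and $\beta\in\R$, consider in the domain $\eps\Omega$ the equation
\begin{equation}\label{eqeps}
u_t=\nabla\cdot\big(A(z/\eps)\nabla u\big)+\eps^{-\beta}q(z/\eps)\cdot\nabla u+f(z/\eps,u),
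\end{equation}
with the conormal boundary condition. Let $c^*_\eps(e)$ be its minimal speed. Theorem 8.1 of \cite{E} is the case $\beta=0$, under the first two restrictions recalled in the introduction. The classical scaling of homogenization is $\beta=1$.

\begin{thm}\label{homthm}
Let $\Omega,A,q,f$ be as in Theorem \ref{main}. Let $\beta\in\R$, with $\beta\le\frac{2(N-1)}{N-3}$ if $N\ge4$. Then
\[
\lim_{\eps\to0^+}\frac{c^*_\eps(e)}{\sqrt{D(\eps^{1-\beta}q)}}=c_0(\bar f).
\]
In particular, $c^*_\eps(e)$ tends to $c_0\sqrt{D(0)}$ if $\beta<1$, and to $c_0\sqrt{D(q)}$ if $\beta=1$. If $N\ge4$, the conclusion fails in general for every larger $\beta$.
\end{thm}

\noindent\textbf{Proof.} A function $u$ solves (\ref{eqeps}) if and only if $u(t,\eps z)$ solves (\ref{eqM}) with $M=\eps^{-2}$ and $\gamma=(1+\beta)/2$. Hence $c^*_\eps(e)=c^*_{\Omega,MA,M^\gamma q,f}(e)/\sqrt M$ and $M^{\gamma-1}=\eps^{1-\beta}$. The condition $\gamma\le\gamma_N$ reads $\beta\le2(N-1)/(N-3)$. It remains to apply Theorems \ref{main} and \ref{sharp} and Corollary \ref{cor}.\fin

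\section{Open problems}

The flow of Theorem \ref{sharp} belongs to the class $C^{1,\delta}$ in which the theory of \cite{BH,E} is set, but $\delta$ tends to $0$ as $\gamma$ decreases to $\gamma_N$. We have not determined the optimal exponent for smoother flows. It is at least $\gamma_N$, and it may be larger.

Theorem \ref{sharp} says nothing about ZFK nonlinearities with $f'(0)=0$. For these, the behaviour beyond $\gamma_N$ probably depends on the order of vanishing of $f$ at $0$. Finally, our results concern the speeds only. The convergence of the profiles for $\gamma>1$ remains to be studied.

\section{Conclusions}

The large diffusion limit of \cite{E} is a particular case of the formula
\[
c^*_{\Omega,MA,M^\gamma q,f}(e)\sim c_0(\bar f)\sqrt{M\,D(M^{\gamma-1}q)}.
\]
This formula holds for all periodic domains, diffusion matrices and admissible flows of Section \ref{frame}, and for KPP, ZFK and combustion reactions. In the physical dimensions $N\le3$, it holds for drifts of any polynomial size. In dimension $N\ge4$, it holds for all such media if and only if $\gamma\le(3N-5)/(2N-6)$. The corresponding optimal ranges for small reactions and for small periods are given by Theorems \ref{reac} and \ref{homthm}.

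\begin{thebibliography}{99}
\bibitem{AD} D. Albritton, H. Dong, Regularity properties of passive scalars with rough divergence-free drifts, arXiv:2107.12511.
\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.
\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, Comm. Pure Appl. Math. 55 (2002), 949--1032.
\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, The speed of propagation for KPP type problems. I: Periodic framework, J. Eur. Math. Soc. 7 (2005), 173--213.
\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov, L. Ryzhik, The explosion problem in a flow, J. Anal. Math. 110 (2010), 31--65.
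\bibitem{DX} W. Ding, L. Xu, Bistable pulsating waves with periodic advection: homogenization and sharp speed asymptotics, arXiv:2609.39444.
\bibitem{E} M. El Smaily, Pulsating travelling fronts: asymptotics and homogenization regimes, European J. Appl. Math. 19 (2008), 393--434; arXiv:0709.3723.
\bibitem{EHR} M. El Smaily, F. Hamel, L. Roques, Homogenization and influence of fragmentation in a biological invasion model, Discrete Contin. Dyn. Syst. 25 (2009), 321--342.
\bibitem{H} S. Heinze, Homogenization of flame fronts, preprint, IWR Heidelberg, 1993.
\bibitem{N} G. Nadin, The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator, SIAM J. Math. Anal. 41 (2010), 2388--2406.
\bibitem{NR} A. Novikov, L. Ryzhik, Boundary layers and KPP fronts in a cellular flow, Arch. Ration. Mech. Anal. 184 (2007), 23--48.
\bibitem{RZ} L. Ryzhik, A. Zlato\v s, KPP pulsating front speed-up by flows, Commun. Math. Sci. 5 (2007), 575--593.
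\bibitem{S} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--258.
\bibitem{Z1} A. Zlato\v s, Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows, Arch. Ration. Mech. Anal. 195 (2010), 441--453.
\bibitem{Z2} A. Zlato\v s, Reaction-diffusion front speed enhancement by flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 711--726.
\end{thebibliography}

\end{document}
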